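\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}
\newcommand{\trc}{\mathrm{tr}\,}
\newcommand{\adj}{\mathrm{adj}\,}
\newcommand{\M}{\mathcal{M}}
\newcommand{\lb}{\bar\lambda}

\begin{document}
\title{Panic Vacua with Three or More Higgs Doublets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
With two Higgs doublets, a discriminant computed at the electroweak minimum decides whether that minimum is the global one. We obtain necessary and sufficient tree-level conditions for the most general potential with any number of doublets, including the possibility of deeper CP-violating and charge breaking vacua. For three doublets they are sign conditions on two explicit polynomials on a three-dimensional ball. In the softly broken Peccei-Quinn model with three doublets and real parameters, the comparison with all neutral vacua reduces to inspecting one $3\times3$ matrix in at most six directions. We also show that this model, unlike its two-doublet version, can have a metastable vacuum when its lightest scalar has exactly the tree-level gauge and Yukawa couplings of the Standard Model Higgs boson.
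\end{abstract}

\section{Introduction}

Adding copies of the Higgs doublet is an economical way of enlarging the Standard Model (SM). It provides new sources of CP violation~\cite{Lee,Weinberg}, dark matter candidates and room for flavour symmetries (see~\cite{review} for a review). It also gives the scalar potential many stationary points. A minimum that reproduces the observed masses may then lie above another one, a situation named the ``panic vacuum'' in~\cite{evading,avoiding}.

For the two-Higgs doublet model (2HDM) this problem is solved at tree level. The potential is a quadratic function on a Minkowski light cone~\cite{Maniatis,Ivanov}. Building on this, Barroso, Ferreira, Ivanov, Santos and Silva~\cite{evading,avoiding} showed that the vacuum of the softly broken Peccei-Quinn 2HDM is the global minimum when
\begin{equation}
D_{\rm PQ}=(m_{11}^2-k^2m_{22}^2)(\tan\beta-k),\qquad k=(\lambda_1/\lambda_2)^{1/4},
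\label{DPQ}
\end{equation}
is positive, and is metastable when it is negative. The result was extended to the softly broken $Z_2$ model in~\cite{Z2} and to the most general 2HDM by Ivanov and Silva~\cite{IS}. Later work has treated loop corrections and lifetimes, still with two doublets~\cite{CN,BCF,Chowdhury}.

Much less is known about the $N$-Higgs doublet model (NHDM) with $N\geq3$. Its orbit space is no longer a full light cone~\cite{Nishi,IN}, and a charge breaking minimum can lie below a neutral one~\cite{BFSS}. There are formulae for the relative depth of two known stationary points~\cite{BFSS}, and systems of equations whose solutions contain the global minimum~\cite{MN}. Boundedness from below has been settled for several symmetric three-doublet models (3HDM)~\cite{FI,Abu,LM}. Whether a given minimum is global, however, is usually checked by a numerical search for the other minima~\cite{VIL,Abreu}, or along straight lines in field space~\cite{HWW}. We know of no extension of the criterion of~\cite{IS} to the general potential with $N\geq3$.

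We give that extension here. The idea is to cover the orbit space, including its charge breaking part, by light cones of a six-dimensional Minkowski space, all passing through our vacuum. On each cone the question has an exact answer. Section~2 contains the general bounds, section~3 turns them into finite tests for three doublets, and section~4 discusses what a SM-like Higgs boson implies for the vacuum.

\section{Panic vacuum bounds in the most general NHDM}

Let $\Phi$ be the $N\times2$ matrix whose rows are the doublets $\Phi_i$, and let $K=\Phi\Phi^\dagger$, so that $K_{ij}=\Phi_j^\dagger\Phi_i$. The most general renormalizable potential is
\begin{equation}
V=\trc(YK)+Q(K),
\end{equation}
where $Y$ is Hermitian and $Q$ is a real quadratic form on Hermitian matrices. We write $Q(\cdot,\cdot)$ for the associated bilinear form. A configuration is neutral if $K$ has rank at most one. Our vacuum is $\Phi=(0,u)$, with $u\in\mathbb C^N$, $|u|^2=v^2/2$, $K_0=uu^\dagger$ and $V_0=V(K_0)$.

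Define the Hermitian matrix $\M$ by $\trc(\M Z)=\trc(YZ)+2Q(K_0,Z)$ for all Hermitian $Z$. Stationarity means $\M u=0$, and therefore
\begin{equation}
V(K)-V_0=\trc(\M K)+Q(K-K_0).
\label{depth}
\end{equation}
For $\Phi=(c,u+\epsilon)$ the terms of second order are $c^\dagger\M c+\mathcal H(\epsilon)$, with
\begin{equation}
\mathcal H(\epsilon)=\epsilon^\dagger\M\epsilon+Q(\epsilon u^\dagger+u\epsilon^\dagger).
\end{equation}
Thus $\M$ is the squared mass matrix of the charged scalars, as in~\cite{BFSS,Nishi}. We make two assumptions throughout.
\begin{itemize}
\item[(H1)] $Q(\Phi\Phi^\dagger)\geq0$ for all $\Phi$. This is necessary for $V$ to be bounded from below.
\item[(H2)] All physical scalars have positive squared masses. That is, $c^\dagger\M c>0$ unless $c\in\mathbb Cu$, and $\mathcal H(\epsilon)>0$ unless $\epsilon\in i\mathbb Ru$.
\end{itemize}
We speak of a panic vacuum when $V<V_0$ somewhere. If $Q$ has flat directions, this includes a runaway along them.

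\subsection{The bounds}

Let $\rho$ be a density matrix of rank at most two on the doublets orthogonal to the vacuum:
\begin{equation}
\rho=WW^\dagger,\qquad W\in\mathbb C^{N\times2},\qquad u^\dagger W=0,\qquad \trc\rho=1 .
\label{rho}
\end{equation}
For $X=(a,z,t)\in\mathbb R\times\mathbb C^2\times\mathbb R\simeq\mathbb R^6$ define
\begin{align}
\Delta(X)&=a\,uu^\dagger+Wz\,u^\dagger+u\,z^\dagger W^\dagger+t\,\rho, &
\eta(X)&=|z|^2-at,\nonumber\\
G(X)&=Q(\Delta(X))+\zeta\,\eta(X), &
\zeta&=\trc(\M\rho).
\label{G}
\end{align}
The number $\zeta>0$ is an average of the squared charged masses. We use the symbols $G$, $\eta$ and $Q_W=G-\zeta\eta$ also for the real symmetric $6\times6$ matrices of these quadratic forms. Let $n$ be the last ($t$) column of the adjugate matrix $\adj G$, and set
\begin{equation}
D(\rho)=\det G,\qquad R(\rho)=\eta(n).
\label{DR}
\end{equation}

\medskip\noindent\textbf{Theorem 1.} {\em $D$ and $R$ are homogeneous polynomials in $\rho$, of degrees 6 and 9. The roots $\Lambda_0(\rho)\geq\Lambda_1(\rho)\geq\dots\geq\Lambda_5(\rho)$ of $\det(Q_W+\Lambda\eta)=0$ are real. The following statements are equivalent.
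\begin{itemize}
\item[(i)] Our vacuum is a global minimum of $V$.
\item[(ii)] There is no $\rho$ with $D(\rho)<0<R(\rho)$.
\item[(iii)] $\trc(\M\rho)\geq\Lambda_1(\rho)$ for every $\rho$.
\end{itemize}}

\medskip
Statement (iii) is a bound on the charged masses, whose right-hand side depends only on $u$ and the quartic couplings. No other stationary point has to be found.

\subsection{Proof of the bounds}

We first solve the problem on a single cone. The lemma below belongs to the family of results around the S-lemma and the trust region problem~\cite{More,PT}. We quote from there the non-strict Finsler lemma: if a real quadratic form $G$ is non-negative on the zero set of an indefinite form $\eta$, then $G+\mu\eta$ is positive semidefinite for some real $\mu$.

\medskip\noindent\textbf{Lemma.} {\em Let $X=(a,z,t)\in\mathbb R\times\mathbb R^m\times\mathbb R$, $m\geq1$, and $\eta=|z|^2-at$. Let $G$ be a quadratic form which is non-negative where $\eta=0$, and whose restriction $A$ to $t=0$ is positive definite. Define $n$, $D$ and $R$ as above, and put $\chi(x)=\det(G+x\eta)$. Then $\chi$ has only real roots, and $R\neq0$ whenever $D<0$. The following are equivalent:
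\begin{itemize}
\item[(1)] $G(X)<0$ for some $X$ with $t=1$ and $\eta(X)>0$;
\item[(2)] $D<0<R$;
\item[(3)] $\chi$ has at least two positive roots, counted with multiplicity.
\end{itemize}}

\noindent{\em Proof.} For $x\geq0$ the restriction $A_x$ of $G+x\eta$ to $t=0$ is positive definite. On the hyperplane $t=1$ the form $G+x\eta$ therefore has a unique minimizer $X_x$, and the minimum is the Schur complement
\[
f(x)=\chi(x)/\det A_x .
\]
In particular $f(0)=D/\det A$ and $X_0=n/\det A$.

If $D\geq0$, then $G\geq0$ on $t=1$, and both (1) and (2) fail. If $D<0$, the set $\{G<0,\ t=1\}$ is an open ellipsoid centred at $X_0$. It is connected and does not meet $\eta=0$. So $\eta$ has on all of it the sign of $\eta(X_0)=R/(\det A)^2$, which cannot vanish. This proves that (1) and (2) are equivalent.

Differentiating the minimization condition gives
\[
f'(x)=\eta(X_x),\qquad f''(x)=-2\,b^TA_x^{-1}b<0,
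\]
where $b=(-\frac12,z)$ is evaluated at $X_x$. Also $f(x)\leq G(1,0,1)-x$, which tends to $-\infty$. Condition (2) says that $f(0)<0<f'(0)$. By strict concavity this follows from (3). Conversely, if (2) holds, $f$ has a maximum at some $x_*>0$. There $\eta(X_{x_*})=0$, so $f(x_*)=G(X_{x_*})\geq0$. Hence $f$ has two positive zeros or a double one, which is (3).

Finally, take $B=G+\mu\eta$ positive semidefinite. The matrix $\eta^{-1}B$ has the same eigenvalues as the symmetric matrix $B^{1/2}\eta^{-1}B^{1/2}$, so the roots of $\chi$ are real. \hfill$\square$

\medskip\noindent{\em Proof of Theorem 1.} Split each column of $\Phi$ into its parts along and orthogonal to $u$. Every configuration then takes the form
\begin{equation}
\Phi=u\,y^T+s\,W,\qquad y\in\mathbb C^2,\quad s\in\mathbb R,
\label{slice}
\end{equation}
with $W$ as in eq.~\eqref{rho}. Put $X=(|y|^2-1,\ s\bar y,\ s^2)$. Then $K-K_0=\Delta(X)$ and $\eta(X)=s^2$. Since $\M u=0$, we have $\trc(\M K)=s^2\zeta=\zeta\eta(X)$. Eq.~\eqref{depth} becomes
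\begin{equation}
V-V_0=G(X).
\label{VG}
\end{equation}
For $s=0$ this equals $a^2Q(K_0)\geq0$. For $s\neq0$ the vector $\hat X=X/s^2$ has $t=1$ and $\eta(\hat X)=1/s^2>0$. Every $\hat X=(\hat a,\hat z,1)$ with $\eta(\hat X)>0$ arises in this way, from $s=\eta(\hat X)^{-1/2}$ and $\bar y=s\hat z$. So a deeper configuration exists for a given $W$ exactly when statement (1) of the lemma holds.

We now check the hypotheses of the lemma. If $t=1$ and $\eta=0$, then
\[
\Delta=(uz^\dagger+W)(uz^\dagger+W)^\dagger ,
\]
and $G=Q(\Delta)\geq0$ by (H1). The other null vectors are multiples of these or of $(1,0,0)$. If $t=0$, put $\epsilon=\frac a2u+Wz$. Then $\Delta=\epsilon u^\dagger+u\epsilon^\dagger$ and
\[
G(a,z,0)=\mathcal H(\epsilon)+z^\dagger\left(\zeta-W^\dagger\M W\right)z .
\]
Both terms are non-negative, because $\zeta$ is the trace of the positive semidefinite matrix $W^\dagger\M W$. By (H2) the first term vanishes only if $a=0$ and $Wz=0$. The second then equals $\zeta|z|^2$. Hence $A$ is positive definite.

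The lemma now gives the equivalence of (i) and (ii). The roots of $\chi$ are $\Lambda_j-\zeta$, which gives (iii) and the reality of the $\Lambda_j$.

A change $W\to WU$ with $U\in U(2)$ amounts to a rotation of $z$, and leaves $D$, $R$ and the $\Lambda_j$ unchanged. Give $a$, $z$ and $t$ the weights 0, 1 and 2. Each entry of $G$ is homogeneous in $(W,\bar W)$, of degree equal to the sum of the weights of its two indices. Thus $D$ has degree 12 and $R$ has degree 18. Every $U(2)$-invariant polynomial in $(W,\bar W)$ is a polynomial in $WW^\dagger$~\cite{Weyl}, and the degrees in $\rho$ follow. \hfill$\square$

\medskip
The proof also exhibits a deeper point when the test fails. The configuration corresponding to $\hat X=n/\det A$ has $V-V_0=D(\det A)^3/R^2$.

\subsection{Two, three and many doublets}

If $\rho$ has rank one we may take $W=(0,w)$. Then $z_1$ enters $G$ only through $\zeta|z_1|^2$, and $D$ is $\zeta^2$ times a $4\times4$ determinant. Up to a positive factor, that determinant is the discriminant of~\cite{IS} for the two doublets spanned by $u$ and $w$. For $N=2$ there is only one $\rho$, and Theorem~1 reduces to the criterion of Ivanov and Silva.

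For $N=3$ we have $\rho=\frac12(1+\vec r\cdot\vec\sigma)$ with $|\vec r|\leq1$. The sphere $|\vec r|=1$ tests all neutral configurations, and the interior accounts for charge breaking. On each connected component of $\{D<0\}$ the polynomial $R$ has a fixed sign and $D$ attains a minimum. So {\em the vacuum of the most general 3HDM is a panic vacuum if and only if $D<0<R$ at some local minimum of the sextic $D$ on the closed unit ball}.

A simple example shows why both $R$ and the interior of the ball are needed. Take $u=(1,0,0)$, $\kappa>0$ and
\begin{equation}
V=\tfrac12(\trc K-1)^2+\kappa(K_{22}+K_{33})-q(K),
\label{toy}
\end{equation}
with either $q=K_{22}K_{33}-|K_{23}|^2$ or $q=(\mathrm{Im}\,K_{23})^2$. Both choices obey (H1) and (H2). One finds $G=\frac12(a+t)^2-q(\rho)t^2+\kappa\eta$, so that
\[
D=\tfrac14\kappa^4\left[\kappa(2-\kappa)-2q(\rho)\right],\qquad R=\tfrac14\kappa^8(1-\kappa),
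\]
with $q(\rho)=\frac14(1-|\vec r|^2)$ or $\frac14r_2^2$. There is a panic vacuum exactly when $\kappa<1-1/\sqrt2$. For $\kappa>1+1/\sqrt2$ the determinant $D$ again takes negative values, but $R<0$ and the vacuum is safe.

With the first choice of $q$, every neutral configuration has $V\geq V_0$. Applying the 2HDM discriminant to all two-doublet sections through our vacuum would therefore miss the deeper minimum. With the second choice the potential is real, and the deeper minimum has complex vevs, proportional to $(0,1,\pm i)$.\footnote{It was argued in~\cite{BFSS} that a real minimum of a real NHDM potential lies below every neutral stationary point with complex vevs. The reduction to two doublets used there requires the part of the second vev orthogonal to $u$ to be real up to a phase. The example shows that the conclusion can fail otherwise, and we do not use it.}

For general $N\geq3$ the matrices $\rho$ form a compact set of dimension $4N-9$. One cannot expect to replace this search by a formula that is quick to evaluate for all $N$, since {\em recognizing a panic vacuum is NP-hard}. To see this we adapt a standard argument~\cite{MK}. Take a graph with adjacency matrix $\Gamma$ and independence number $\alpha$, and an integer $\ell\geq1$. Introduce a doublet $\Phi_0$, and one further doublet for each vertex. With $x_i=K_{ii}$, $x=(x_1,x_2,\dots)$ and $\sigma=\sum_{i\geq1}x_i$, let
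\[
V=\tfrac12(x_0-1)^2+(x_0-\tfrac12)\sigma+\tfrac \ell8\,x^T(1+\Gamma)x .
\]
The point $x_0=1$, $x=0$ obeys (H1) and (H2), with $V_0=0$. By the Motzkin-Straus theorem~\cite{MS}, the minimum of $x^T(1+\Gamma)x$ at fixed $\sigma$ is $\sigma^2/\alpha$. For $\sigma\leq1$ we have $V\geq\frac12\sigma(1-\sigma)\geq0$. For $\sigma\geq1$ the minimum at fixed $\sigma$ is $\frac12-\frac12\sigma+\ell\sigma^2/(8\alpha)$. This takes negative values exactly when $\alpha>\ell$, and deciding that is NP-complete.

\section{Panic vacuum bounds in the CP-conserving and Peccei-Quinn 3HDM}

\subsection{Normal vacua of any CP-conserving 3HDM}

Let the potential have real coefficients and let $u$ be real. As in~\cite{avoiding}, we call a neutral configuration with real vevs ``normal''. For $N=3$, choose a real orthonormal basis $w_1,w_2$ of the plane orthogonal to $u$, and put $w=w_1\cos\theta+w_2\sin\theta$. With $(E_0,E_1,E_2)=(uu^T,\ wu^T+uw^T,\ ww^T)$, define the $3\times3$ matrix
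\begin{equation}
G_{AB}(\theta)=Q(E_A,E_B)+(w^T\M w)\,\eta_{AB},\qquad
\eta=\begin{pmatrix}0&0&-\frac12\\0&1&0\\-\frac12&0&0\end{pmatrix}.
\label{G3}
\end{equation}
Let $D_3(\theta)$ and $R_3(\theta)$ be obtained from it as in eq.~\eqref{DR}. Both are forms of degree six in $(\cos\theta,\sin\theta)$. We call the solutions of $dD_3/d\theta=0$ in $[0,\pi)$ the {\em test angles}. There are at most six of them, unless $D_3$ is constant. In that case we take $\theta=0$ as the only test angle.

\medskip\noindent\textbf{Theorem 2.} {\em In a CP-conserving 3HDM, a normal configuration lies below our vacuum if and only if $D_3<0<R_3$ at one of the test angles. Suppose moreover that, in $V$ written as a polynomial in the $K_{ij}$, every monomial containing an off-diagonal entry has a non-positive coefficient. Then this test decides whether our vacuum is the global minimum.}

\medskip\noindent{\em Proof.} The normal configurations are those of eq.~\eqref{slice} with $W=(0,w)$, $y=(0,y_2)$ and $y_2$ real. The matrix~\eqref{G3} is the restriction of $G$ to the corresponding variables, so the lemma applies with $m=1$. A deeper normal configuration therefore exists exactly when $D_3<0<R_3$ for some $\theta$. Each connected component of $\{D_3<0\}$ on the circle contains a test angle, and $R_3$ has a fixed sign on it. This proves the first claim.

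For the second, put $\phi_i=\sqrt{K_{ii}}$. Since $|K_{ij}|\leq\phi_i\phi_j$, passing from $K$ to $\phi\phi^T$ cannot raise $V$. \hfill$\square$

\medskip
The sextic equation for the test angles need not even be solved. Sturm-Tarski sequences count its roots with prescribed signs of $D_3$ and $R_3$ using only arithmetic operations and sign checks~\cite{BPR}.

\subsection{The softly broken Peccei-Quinn model}

The $N$-doublet version of the potential of~\cite{avoiding} is
\begin{equation}
V=\sum_im_{ii}^2K_{ii}-\sum_{i<j}m_{ij}^2(K_{ij}+K_{ji})
+\frac12\sum_{i,j}\lambda_{ij}K_{ii}K_{jj}+\sum_{i<j}\lambda'_{ij}|K_{ij}|^2 .
\label{VPQ}
\end{equation}
We take the soft terms $m_{ij}^2$ and the vevs $u_i=v_i/\sqrt2$ to be real, of either sign. Let $\lb$ be the symmetric matrix with $\lb_{ii}=\lambda_{ii}$ and $\lb_{ij}=\lambda_{ij}+\lambda'_{ij}$ for $i<j$. On a neutral configuration $\Phi=(0,\phi)$,
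\begin{equation}
V-V_0=\phi^\dagger P\phi+\tfrac12\,\xi^T\lb\,\xi,\qquad \xi_i=|\phi_i|^2-u_i^2,\qquad
P_{ij}=Y_{ij}+\delta_{ij}\sum_l\lb_{il}u_l^2 .
\label{VP}
\end{equation}
Here $Pu=0$, and $P$ is the squared mass matrix of the pseudoscalars. That of the CP-even scalars is
\begin{equation}
(M_S^2)_{ij}=P_{ij}+v_i\lb_{ij}v_j .
\label{MS}
\end{equation}
For a non-zero vector $w$ orthogonal to $u$, define the $N\times N$ matrix
\begin{equation}
T(w)=p\,\mathbf 1-\lb\,d,\qquad p=w^\dagger Pw>0,\qquad d_{ij}=|u_iw_j-u_jw_i|^2 .
\label{T}
\end{equation}
Adding a multiple of $u$ to $w$ does not change $T$. If no vev vanishes, eq.~\eqref{MS} expresses $T$ through the vevs and the neutral masses and mixing angles alone.

\medskip\noindent\textbf{Theorem 3.} {\em Consider the potential~\eqref{VPQ}.
\begin{itemize}
\item[(a)] For any $N$, a neutral configuration lies below our vacuum if and only if $T(w)$ has at least two negative eigenvalues for some complex $w$.
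\item[(b)] For $N=3$ one has $D_3=-\frac14\det T$. A neutral configuration, CP-violating or not, lies below our vacuum if and only if
\begin{equation}
\det T>0\qquad\text{and}\qquad\min\{\trc T,\ \trc\adj T\}<0
\label{PQtest}
\end{equation}
at one of the at most six test angles.
\item[(c)] If $N=3$ and all $\lambda'_{ij}\leq0$, our vacuum is a global minimum if and only if eq.~\eqref{PQtest} fails at every test angle.
\end{itemize}}

\medskip\noindent{\em Proof.} (a) The neutral configurations are $\phi=yu+sw$ with $y\in\mathbb C$, so the lemma applies with $m=2$. For $X=(a,\mathrm{Re}\,z,\mathrm{Im}\,z,t)$ we have $\xi=LX$, where the rows of $L$ are
\[
L_i=\left(u_i^2,\ 2u_i\,\mathrm{Re}\,w_i,\ -2u_i\,\mathrm{Im}\,w_i,\ |w_i|^2\right).
\]
Comparing eqs.~\eqref{VG} and~\eqref{VP} gives $G=p\,\eta+\frac12L^T\lb L$. Indeed, these two quadratic forms agree on the open cone $t>0$, $\eta>0$, and hence everywhere. Direct multiplication gives
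\[
(L\eta^{-1}L^T)_{ij}=4u_iu_j\,\mathrm{Re}(w_i\bar w_j)-2u_i^2|w_j|^2-2u_j^2|w_i|^2=-2d_{ij}.
\]
Using $\det\eta=-\frac14$ and $\det(1+BC)=\det(1+CB)$, we obtain
\begin{equation}
\chi(x)=-\tfrac14\,(p+x)^{4-N}\det(T+x).
\label{chi}
\end{equation}
Since $p>0$, the positive roots of $\chi$ are the absolute values of the negative eigenvalues of $T$. Statement (3) of the lemma proves (a).

(b) We first show that a deeper neutral configuration implies a deeper normal one. The method is the usual rank reduction on a face of the cone of positive matrices~\cite{Pataki}. If $\lb$ is positive semidefinite, eq.~\eqref{VP} shows that no neutral configuration is deeper. So assume that $\lb$ has a negative eigenvalue.

The right-hand side of eq.~\eqref{VP} is a quadratic function $F(S)$ of the real positive semidefinite matrix $S=\mathrm{Re}(\phi\phi^\dagger)$. If $S$ has rank at most one, it already represents a normal configuration. Otherwise its range is a plane $\Pi$. The real symmetric matrices with range in $\Pi$ form a three-dimensional space. The map $\delta\mapsto\mathrm{diag}\,\delta\in\mathbb R^3$ on this space either has a kernel or is onto. So the space contains a $\delta\neq0$ with
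\[
\mathrm{diag}\,\delta=0\qquad\text{or}\qquad(\mathrm{diag}\,\delta)^T\lb\,(\mathrm{diag}\,\delta)<0 .
\]
In the second case (H1) forces $\mathrm{diag}\,\delta$ to have entries of both signs. In both cases, then, $\delta$ is indefinite. The matrix $S+\tau\delta$ is positive semidefinite on a bounded interval of $\tau$, and has rank at most one at its ends. As $F$ is concave in $\tau$, one end is a normal configuration no higher than $\phi$.

It remains to apply Theorem~2. For real $w$ and $z$ the calculation in (a) gives $\chi(x)=-\frac14\det(T+x)$, that is,
\[
-4\chi(x)=x^3+(\trc T)\,x^2+(\trc\adj T)\,x+\det T .
\]
This cubic has real roots, so by Descartes' rule its number of positive roots equals its number of sign changes. If $D_3<0<R_3$, then $\det T>0$ and there are two positive roots, so one of the two middle coefficients is negative. Conversely, eq.~\eqref{PQtest} gives two sign changes, hence two positive roots, hence $D_3<0<R_3$.

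(c) Let $K$ have rank two and range $\Pi$. The Hermitian matrices with range in $\Pi$ form a four-dimensional space. It therefore contains a $\delta\neq0$ with zero diagonal. This $\delta$ is indefinite, and $Q(\delta)=\sum_{i<j}\lambda'_{ij}|\delta_{ij}|^2\leq0$. As in (b), one end of the segment $K+\tau\delta$ is a neutral configuration no higher than $K$. Now apply (b). \hfill$\square$

\medskip
The first example in eq.~\eqref{toy} is of the form~\eqref{VPQ} with $\lambda'_{23}=1$. It shows that the sign condition in (c) cannot simply be dropped. When some $\lambda'_{ij}$ is positive, part (b) still settles the neutral vacua, and Theorem~1 must be used for charge breaking.

For $N=2$ and $|w|=1$ we have $p=m_A^2$ and $d_{12}=v^2/2$. With $\lambda_{34}=\lambda_3+\lambda_4=\lb_{12}$, the eigenvalues of $T$ are $m_A^2-\frac12v^2(\lambda_{34}\pm\sqrt{\lambda_1\lambda_2})$. The vacuum is therefore global exactly when
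\begin{equation}
m_A^2\geq\tfrac12v^2\left(\lambda_{34}-\sqrt{\lambda_1\lambda_2}\right).
\label{two}
\end{equation}
The stationarity conditions turn eq.~\eqref{DPQ} into
\[
D_{\rm PQ}=\cos^2\!\beta\,(\tan\beta-k)^2(\tan\beta+k)
\left[m_A^2-\tfrac12v^2\left(\lambda_{34}-\sqrt{\lambda_1\lambda_2}\right)\right],
\]
so we recover the bound of~\cite{evading,avoiding}.

\section{Higgs alignment and panic vacua}

A scan in~\cite{avoiding} showed that LHC Higgs rates disfavour panic vacua in the Peccei-Quinn 2HDM. In the alignment limit, where $u$ is the eigenvector of $M_S^2$ belonging to the 125~GeV state $h$, this can be seen analytically. For $0<\beta<\pi/2$, the off-diagonal entry of eq.~\eqref{MS} gives
\[
m_A^2-\lambda_{34}v^2=m_H^2-m_h^2 .
\]
If $h$ is the lighter CP-even scalar, then $m_A^2\geq\max\{0,\lambda_{34}v^2\}$, and eq.~\eqref{two} holds.

With three doublets this protection is lost. We construct an example, at first in arbitrary units. Take $\lambda'_{ij}=0$, $u=(2,3,1)$ and
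\begin{equation}
\lb=\begin{pmatrix}59&-26&54\\-26&20&-20\\54&-20&20\end{pmatrix}+\varepsilon\,gg^T,\qquad
Y=3f_1f_1^T+336f_2f_2^T-56\cdot\mathbf 1,
\end{equation}
where $g=(1,0,-4)$, $f_1=(-4,1,5)$, $f_2=(1,-1,1)$ and $\varepsilon>0$. The quartic potential is strictly positive, because
\[
x^T\lb x=20\left(x_2-x_3-\tfrac{13}{10}x_1\right)^2+\tfrac{126}{5}x_1^2+56x_1x_3+\varepsilon(x_1-4x_3)^2
\]
has no zero with $x_i\geq0$ other than the origin.

For every $i$ we have $\sum_j\lb_{ij}u_j^2=56$, so that $P=3f_1f_1^T+336f_2f_2^T$. The vectors $u$, $f_1$ and $f_2$ are mutually orthogonal. Hence $u$ is a stationary point, with $V_0=-392$, and $M_S^2u=112\,u$. The vacuum is exactly aligned, with $m_h^2=112$. The pseudoscalars and the charged scalars have squared masses 126 and 1008. At $\varepsilon=0$ the two other CP-even squared masses are the roots of $x^2-1894x+215376$, approximately 121.5 and 1772.5. A positive $\varepsilon$ can only raise them. Thus our vacuum is a minimum and $h$ is the lightest scalar.

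Now take $w=(0,1,1)$. Then $p=108$ and $d_{12}=d_{13}=d_{23}=4$. At $\varepsilon=0$ the eigenvalues of $T$ are $-4$, $-4$ and $268$. Eq.~\eqref{PQtest} holds in this direction, and by continuity it holds for small $\varepsilon$. This signals a panic vacuum, which is easy to confirm. Along $\phi=sw$ the potential is $-4s^2+8\varepsilon s^4$. Its minimum, $-1/(2\varepsilon)$, lies below $V_0$ for $0<\varepsilon<1/784$.

Rescale the fields and the potential so that $v=246$~GeV and $m_h=125$~GeV. The other CP-even scalars then have masses of about 130 and 497~GeV. The pseudoscalars and the charged scalars have masses of about 133 and 375~GeV, and all $|\lambda_{ij}|$ are below 4. The tree-level couplings of $h$ to gauge bosons and fermions are exactly those of the SM. The example is tuned to lie near a flat direction, and we have not confronted it with loop-induced rates, flavour data or direct searches. It shows that, with three doublets, SM-like values of these couplings do not guarantee that the vacuum is the global one.

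\section{Conclusions}

The panic vacuum bounds of the 2HDM have an exact extension to every renormalizable potential with any number of doublets. A neutral minimum is global if and only if $\trc(\M\rho)\geq\Lambda_1(\rho)$ for all density matrices $\rho$ of rank at most two orthogonal to the vacuum. No symmetry is assumed, and normal, CP-violating and charge breaking competitors are treated together. The discriminants of~\cite{avoiding} and~\cite{IS} correspond to the case in which the set of these matrices is a single point.

For the general 3HDM the criterion is a sign condition on a ball, rather than the sign of a single number. It becomes a test at no more than six angles in several cases: for the normal vacua of any CP-conserving 3HDM, for all neutral vacua of the real softly broken Peccei-Quinn 3HDM, and for all vacua of these models under the sign conditions of Theorems~2 and~3. For arbitrary $N$ the problem is NP-hard.

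All of these results hold at tree level and concern absolute stability. They say nothing about the lifetime of a vacuum that fails the test. Since Higgs alignment no longer protects the vacuum once a third doublet is present, the bounds are worth imposing in 3HDM studies, alongside boundedness from below and unitarity.

\end{document}
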